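\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{propA}{Proposition A$'$}
\newtheorem*{propB}{Proposition B$'$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Wandering domains from Siegel disks]
{A short construction of wandering domains from Siegel disks of Lavaurs maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg, Boc Thaler and Peters showed that a Siegel disk of a Lavaurs map can
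produce a wandering Fatou component of a polynomial skew product. We give a
short, self-contained proof of their theorem and of the three results on which
it rests. The rate of convergence to the Lavaurs map is read off from an explicit
family of approximate orbits, without parabolic curves. The Siegel disk comes
from the inverse function theorem, without quasiconformal surgery. The proof
allows any Diophantine multiplier and any degree $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

By Sullivan's theorem \cite{Sullivan}, every Fatou component of a rational
function is eventually periodic. Astorg, Buff, Dujardin, Peters and Raissy
\cite{ABDPR} proved that this fails for polynomial maps of $\C^2$. Their examples
are skew products
\begin{equation}\label{eq:P}
P(z,w)=\Big(f(z)+\frac{\pi^2}{4}\,w,\ g(w)\Big),
\end{equation}
where $f$ and $g$ have parabolic fixed points at the origin. Proposition A of
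\cite{ABDPR} says that, between the times $n^2$ and $(n+1)^2$, the map $P$ acts on
the first coordinate almost like the \emph{Lavaurs map} $\lcal_f$. Proposition B
says that $\lcal_f$ can have an attracting fixed point. Orbits are trapped near
such a point, and this creates the wandering domain.

Astorg, Boc Thaler and Peters \cite{ABP} found that a Siegel fixed point can play
the same role. Call $\lambda$ \emph{Diophantine} if $|\lambda|=1$ and
$|\lambda^n-1|\ge cn^{-r}$ for some $c,r>0$ and all $n\ge1$. We prove their
theorem in the following form.

\begin{mainthm}
Let $d\ge4$ and let $\lambda$ be Diophantine. There are a polynomial
$f(z)=z+z^2+z^3+O(z^4)$ of degree $d$ and a fixed point $z_*$ of $\lcal_f$ with
multiplier $\lambda$ such that the following holds. For every polynomial
$g(w)=w-w^2+w^3+O(w^4)$, the map $P$ has a wandering Fatou component on which,
for some $n$, the iterates $P^{m^2-n^2}$ converge to $(z_*,0)$ as $m\to\infty$.
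\end{mainthm}

In \cite{ABP} this is obtained for $d=7$ and an unspecified Diophantine
$\lambda$. The proof there has three parts: the term of order $1/n$ in Proposition
A, a trichotomy for perturbations of a Siegel disk of size $1/n$, and the
construction of $f$. We keep this plan and the three statements, and give a
shorter proof of each.
\begin{itemize}
\item The term of order $1/n$ is found in \cite{ABP} by constructing two
parabolic curves, building approximate Fatou coordinates on them, and evaluating
several error sums along each half of the orbit. We write down approximate
orbits accurate enough that no error sum has to be evaluated. The term then comes
from expanding one square root.
\item The three cases of the trichotomy are treated separately in \cite{ABP}, the
neutral one by means of oscillatory sums. Here one change of coordinates makes
the maps linear up to summable errors, which settles all three.
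\item The polynomial $f$ is obtained in \cite{ABP} from a real polynomial of degree
$7$ by quasiconformal surgery, a parabolic limit and a further perturbation. We
solve two equations in two unknowns near a simple zero.
\end{itemize}

Section \ref{sec:overview} states the three results and deduces the Main Theorem.
They are proved in Sections \ref{sec:siegel}, \ref{sec:rate} and
\ref{sec:multiplier}, which are independent of each other and use only classical
facts.

\section{Background and main results}\label{sec:overview}

\subsection{Skew products and their Fatou components}
From now on $P$ is given by \eqref{eq:P}, with polynomials
$$
f(z)=z+z^2+z^3+bz^4+O(z^5),\qquad g(w)=w-w^2+w^3+O(w^4).
$$
The Fatou set of $P$ is the largest open set on which the iterates form a normal
family. A component $U$ of it is \emph{wandering} if the sets $P^j(U)$, $j\ge0$,
lie in pairwise distinct components.

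Since \cite{ABP}, theorems of Lavaurs type have been proved for maps tangent to
the identity \cite{ABT,BT} and for general non-autonomous perturbations
\cite{AB26}. The last paper contains a new proof of Proposition A. The error in
these theorems is $o(1)$, which is not enough at a Siegel point, and we know of no
proof of the result of \cite{ABP} other than the original one.

\subsection{Fatou coordinates and the Lavaurs map}
We use the following classical facts; see \cite{Milnor,Shishikura}. For large $R$
there are univalent maps $\psi^\iota$ on $\{\re Z>R\}$ and $\psi^o$ on
$\{\re Z<-R\}$, the incoming and outgoing Fatou parametrizations, both satisfying
\begin{equation}\label{eq:psi}
f(\psi(Z))=\psi(Z+1),\qquad \psi(Z)=-\frac1Z-\frac{b-1}{Z^3}+O(Z^{-4}).
\end{equation}
(For the expansion, note that $\phi_0(z)=-1/z-(b-1)z$ satisfies
$\phi_0\circ f-\phi_0-1=O(z^3)$. Summing this error along forward or backward
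orbits gives $\psi^{-1}=\phi_0+O(z^2)$.) Both maps depend holomorphically on the
coefficients of $f$, and $R$ and the error term are locally uniform in these
coefficients.

The functional equation extends $\psi^o$ to an entire function. It also extends
the inverse of $\psi^\iota$ to a holomorphic function $\phi_f$ on the parabolic
basin $\bcal_f$, with $\phi_f\circ f=\phi_f+1$. On any compact subset of $\bcal_f$
we have $f^k=\psi^\iota(\phi_f+k)$ for large $k$. The Lavaurs map \cite{Lavaurs} is
$$
\lcal_f=\psi^o\circ\phi_f:\bcal_f\to\C .
$$

Applying these facts to $-g(-w)$ gives $\phi_g:\bcal_g\to\C$ with
$\phi_g\circ g=\phi_g+1$ and
\begin{equation}\label{eq:g}
1/g^m(w)=m+\phi_g(w)+O(1/m),
\end{equation}
locally uniformly in $\bcal_g$. The map $\phi_g$ is onto, because its image
contains a right half-plane and $g(\bcal_g)=\bcal_g$.

\subsection{The two propositions}
The first is the main technical result of \cite{ABP}. We keep the names used
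there.

\begin{propA}
There is a constant $C$, depending only on $b$, such that
$$
P^{2n+1}(z,g^{n^2}(w))=\Big(\lcal_f(z)+\frac{h(z,w)}{n},\ 0\Big)
+O\Big(\frac{\log n}{n^2}\Big)
$$
locally uniformly in $\bcal_f\times\bcal_g$, where
$$
h(z,w)=\frac{\lcal_f'(z)}{\phi_f'(z)}\,\big(C+\phi_f(z)-\phi_g(w)\big).
$$
\end{propA}

The function $h$ is holomorphic, since $\lcal_f'/\phi_f'=(\psi^o)'\circ\phi_f$.
The second proposition is proved in \cite{ABP} for $d=7$ and some Diophantine
$\lambda$.

\begin{propB}
Let $d\ge4$ and $\lambda\in\C\setminus\{0,1\}$. There are a polynomial
$f(z)=z+z^2+z^3+O(z^4)$ of degree $d$ and a fixed point $z_*$ of $\lcal_f$ with
multiplier $\lambda$ such that
\begin{equation}\label{eq:Delta}
\Delta:=\frac{\lcal_f''(z_*)\,\phi_f'(z_*)}{\lambda(1-\lambda)}-\phi_f''(z_*)\ne0 .
\end{equation}
\end{propB}

\subsection{Trapping near a Siegel point}
Let $F(z)=\lambda z+O(z^2)$ with $\lambda$ Diophantine, and let
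$$
F_n=F+\frac hn+r_n,\qquad |r_n|\le e_n,\qquad \sum_n e_n<\infty,
$$
where all the functions are holomorphic on one neighborhood of $0$. Write
$F_{m,n}=F_{m-1}\circ\dots\circ F_n$. We say that $(F_n)$ has a \emph{trapping
region} if for every neighborhood $V$ of $0$ there are a neighborhood $W$ of $0$
and an integer $n_0$ such that $F_{m,n}(W)\subset V$ for $m\ge n\ge n_0$.
Following \cite{ABP}, define the \emph{index}
\begin{equation}\label{eq:kappa}
\kappa=\frac{F''(0)\,h(0)}{\lambda(1-\lambda)}+\frac{h'(0)}{\lambda}.
\end{equation}
Their trichotomy reads as follows.

\begin{thm}\label{thm:tri}
For a small enough neighborhood $W$ of $0$ and all large $n$:
\begin{enumerate}
\item If $\re\kappa=0$, there is a trapping region, and every limit map of
$(F_{m,n})_m$ is injective on $W$.
\item If $\re\kappa<0$, there is a trapping region, and $F_{m,n}\to0$ uniformly on
$W$ as $m\to\infty$.
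\item If $\re\kappa>0$, at most one point $z$ satisfies $F_{m,n}(z)\in W$ for all
$m\ge n$. In particular there is no trapping region.
\end{enumerate}
In cases (1) and (2), the neighborhoods and the lower bound on $n$ depend only on
$F$, the common domain, the sequence $(e_n)$ and a bound for $|h|$.
\end{thm}

\subsection{Approximate orbits}
Proofs of Lavaurs' theorem usually construct coordinates in which the perturbed
map is close to a translation, and must then show that the orbit stays in the
domain of these coordinates \cite{BSU,ABDPR,ABP,AB26}. We work in the opposite
direction. We give explicit functions $\Psi_j(Z)$ such that
$j\mapsto\Psi_j(Z)$ is nearly an orbit for every $Z$, write the true orbit as
$z_j=\Psi_j(Z_j)$, and check that $Z_j$ hardly moves. This is the method of
variation of constants, and it needs no prior control of the orbit.

The functions $\Psi_j$ combine the exact Fatou parametrizations of $f$ with the
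orbits of a M\"obius model. Such models of non-autonomous implosion were studied
by Vivas \cite{Vivas}; see also \cite{HSV}. The cotangent that describes the model
orbits is classical, and appears in \cite{ABP,AB26} as the inverse of the
approximate Fatou coordinate. For its argument we take the usual WKB phase.

\subsection{Proof of the Main Theorem}
This deduction follows \cite{ABP,ABDPR}. It applies to every $f$ for which
$\lcal_f$ has a fixed point $z_*$ with Diophantine multiplier $\lambda$ and
$\Delta\ne0$. Proposition B$'$ provides such an $f$.

For $w\in\bcal_g$ let $F_n(z)$ be the first coordinate of
$P^{2n+1}(z,g^{n^2}(w))$, so that
$$
P^{m^2-n^2}(z,g^{n^2}(w))=(F_{m,n}(z),\,g^{m^2}(w)).
$$
By Proposition A$'$, Theorem \ref{thm:tri} applies to $(F_n)$ at the point $z_*$,
with $F=\lcal_f$. Substituting $h(\cdot,w)$ in \eqref{eq:kappa} gives
$$
\kappa(w)=1+\frac{\Delta}{\phi_f'(z_*)^2}\,\big(C+\phi_f(z_*)-\phi_g(w)\big).
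$$
As $\Delta\ne0$ and $\phi_g$ is onto, $\re\kappa<0$ on some disk
$D\Subset\bcal_g$. Hence there are a disk $W$ about $z_*$ and an integer $n$ such
that $P^{m^2-n^2}\to(z_*,0)$ on the domain $X=W\times g^{n^2}(D)$.

The second coordinates of the orbits starting in $X$ lie in a bounded set. For $w$
in that set and $|z|$ larger than some $R_0$ we have
$|f(z)+\frac{\pi^2}4w|>2|z|$. No orbit from $X$ tends to infinity, so they all stay
in $\{|z|\le R_0\}$. Since $P$ is open, each $P^j(X)$ is a domain, and by Montel's
theorem it lies in a Fatou component $U_j$. We have
$P^{m^2-n^2}\to(f^j(z_*),0)$ on $P^j(X)$, and hence on $U_j$ by normality and the
identity theorem. These limits are pairwise distinct, because
$\phi_f(f^j(z_*))=\phi_f(z_*)+j$. So the $U_j$ are pairwise distinct, and $U_0$ is
wandering. \qed

\begin{rem}
Two further observations of \cite{ABP} also follow. By Remark \ref{rem:orbit}
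below, the limit maps of the iterates on $U_0$ are the constants $(0,0)$ and
$(\psi^o(\phi_f(z_*)+i),0)$, $i\in\Z$. If instead $w$ is chosen with
$\re\kappa(w)=0$, then case (1) of Theorem \ref{thm:tri} gives a disk
$W\times\{g^{n^2}(w)\}$ on which the iterates are bounded and the limit maps of
$(P^{m^2-n^2})_m$ have rank one.
\end{rem}

\section{Non-autonomous perturbations of a Siegel disk}\label{sec:siegel}

We prove Theorem \ref{thm:tri} by one step of the classical normal form procedure.
As noted in \cite{ABP}, case (2) is also related to the work of Bracci and Zaitsev
\cite{BZ}. We may assume that $e_n\ge n^{-2}$.

\subsection{The normal form}
By Siegel's theorem \cite{Siegel} there is a germ $\varphi(z)=z+O(z^2)$ with
$\varphi\circ F=\lambda\varphi$. Differentiating twice gives
$\varphi''(0)=F''(0)/(\lambda(1-\lambda))$. Writing $x=\varphi(z)$, we have
$$
\varphi(F_n(z))=\lambda x+\frac{\tilde h(x)}n+O(e_n),
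\qquad\text{where}\quad
\tilde h(x)=\varphi'(F(z))\,h(z)=\sum_{k\ge0}h_kx^k ,
$$
and $h_1=\lambda\varphi''(0)h(0)+h'(0)=\lambda\kappa$. As $\lambda$ is
Diophantine, the series
$$
H(x)=\sum_{k\ne1}\frac{h_k}{\lambda^k-\lambda}\,x^k
$$
converges near $0$. It satisfies
$H(\lambda x)-\lambda H(x)=\tilde h(x)-\lambda\kappa x$. Put
$S_n=\varphi-\frac1nH\circ\varphi$ and $\mu_n=\lambda(1+\frac1n)^\kappa$. Then
\begin{align*}
S_{n+1}(F_n(z))&=\lambda x+\frac{\tilde h(x)-H(\lambda x)}n+O(e_n)\\
&=\lambda\Big(x+\frac{\kappa x-H(x)}n\Big)+O(e_n)=\mu_nS_n(z)+O(e_n).
\end{align*}
Since $S_n\to\varphi$ uniformly near $0$, it suffices to prove the theorem for the
maps
$$
G_n(x):=S_{n+1}\circ F_n\circ S_n^{-1}(x)=\mu_nx+O(e_n).
$$

\subsection{The three cases}
Let $r\in(0,1)$ be small. By Cauchy's estimate there is $M$ such that, for
$|x|,|y|<r$ and large $n$,
$$
|G_n(x)|\le|\mu_n||x|+Me_n,\qquad
|G_n(x)-G_n(y)|\ge|\mu_n|(1-Me_n)|x-y| .
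$$
Take $n$ so large that $M\sum_{j\ge n}e_j<r/2$, and note that
$|\mu_n\cdots\mu_{m-1}|=(m/n)^{\re\kappa}$.

If $\re\kappa\le0$ and $|x|<r/2$, the first inequality gives by induction
$$
|G_{m,n}(x)|\le(m/n)^{\re\kappa}|x|+M\sum_{j=n}^{m-1}e_j<r .
$$
So there is a trapping region. Restarting this estimate at any time $n'\ge n$
gives $|G_{m,n}(x)|\le(m/n')^{\re\kappa}r+M\sum_{j\ge n'}e_j$ for $m\ge n'$. Letting
$m\to\infty$ and then $n'\to\infty$ proves (2).

For any $\kappa$, the second inequality shows that two orbits which stay in
$\{|x|<r\}$ satisfy
$$
|G_{m,n}(x)-G_{m,n}(y)|\ge\tfrac12(m/n)^{\re\kappa}|x-y| .
$$
This proves (1) and (3). All the constants depend only on the data listed in the
theorem. \qed

\section{Rate of convergence to the Lavaurs map}\label{sec:rate}

In this section we prove Proposition A$'$. Write
$$
a=\pi^2/4,\qquad \beta=b-1,\qquad N=2n+1 .
$$
The construction involves three constants $p,q,C$. They depend only on $b$ and are
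specified in \eqref{eq:pqC}.

Fix a compact set $K\subset\bcal_f\times\bcal_g$ and an open disk $\Omega$
containing all points at distance at most $2$ from $\{\phi_f(z):(z,w)\in K\}$. All
estimates below hold for large $n$, uniformly in $(z,w)\in K$, in $Z\in\Omega$ and
in the index $j\in[0,N]$. Put
$$
(z_j,w_j)=P^j(z,g^{n^2}(w)),\qquad t_j=n^2+j+\phi_g(w)-C .
$$
By \eqref{eq:g} we have $1/w_j=t_j+C+O(n^{-2})$. In particular $w_j=O(n^{-2})$, so
only $z_N$ has to be estimated.

\subsection{The M\"obius model}
Using principal square roots, define
$$
\theta_j(Z)=\pi\big(\sqrt{t_j}-\sqrt{t_0-Z}\,\big),\qquad
\eps_j=\tan(\theta_{j+1}-\theta_j),\qquad
u_j(Z)=-\eps_j\cot\theta_j(Z).
$$
The number $\eps_j$ does not depend on $Z$. The addition formula for the cotangent
gives
\begin{equation}\label{eq:mobius}
u_{j+1}=\frac{\eps_{j+1}}{\eps_j}\cdot\frac{u_j+\eps_j^2}{1-u_j}.
\end{equation}

All the square roots above are $N/2+O(1)$. From
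$\sqrt x-\sqrt y=(x-y)/(\sqrt x+\sqrt y)$ we see that
$\theta_j=\pi j/N+O(1/n)$, and that $\eps_j$ and $\theta_j'$ are both
$\frac\pi N(1+O(1/n))$.

Let $k$ be a large integer and let $n\ge2k$. For $k\le j\le N-k$ put
$$
d_j=\min(j,N-j)\in[k,n],\qquad
s_j=\Big(\frac{\pi}{N\sin(\pi j/N)}\Big)^2\ge d_j^{-2}.
$$
We have $\sin(\pi j/N)\ge2d_j/N$ and $|\cos(\pi j/N)|\ge|2j-N|/N$. Therefore, with
constants independent of $k$,
\begin{gather}
u_j=O(1/d_j),\qquad
u_j'=\frac{\eps_j\theta_j'}{\sin^2\theta_j}=s_j\big(1+O(1/k)\big),\label{eq:size}\\
u_j=\begin{cases}
-\frac\pi N\cot\big(\frac{\pi j}N\big)\big(1+O(1/k)\big)&\text{if }|j-n|\ge k,\\[2pt]
O(k/n^2)&\text{if }|j-n|\le k.
\end{cases}\label{eq:direction}
\end{gather}

\subsection{From the model to the skew product}
For small $r>0$ consider the convex sectors
$S^o=\{0<|u|<r,\ |\arg u|<\pi/4\}$ and $S^\iota=-S^o$. Put
$\sigma^o(u)=\psi^o(-1/u)$ and $\sigma^\iota(u)=\psi^\iota(-1/u)$. By
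\eqref{eq:psi} and Cauchy's estimate, each of these maps satisfies on its sector
\begin{equation}\label{eq:sigma}
f(\sigma(u))=\sigma\Big(\frac u{1-u}\Big),\qquad
\sigma(u)=u+O(u^3),\qquad
\sigma'(u)=1+3\beta u^2+O(u^3).
\end{equation}
If $k$ is large, then by \eqref{eq:size} and \eqref{eq:direction} the points $u_j$
and $u_j/(1-u_j)$ lie in $S^\iota$ for $j\le n-k$, and in $S^o$ for $j\ge n+k$. Let
$\sigma_j$ be $\sigma^\iota$ in the first range, $\sigma^o$ in the second, and the
identity for $|j-n|<k$. Our approximate orbits are
$$
\Psi_j(Z)=\sigma_j(u_j(Z))+w_j\big(p+q\,u_j(Z)\big),\qquad k\le j\le N-k .
$$

By \eqref{eq:size} and \eqref{eq:sigma}, $\Psi_j'=s_j(1+O(1/k))$. We now fix $k$ so
large that, in addition, $|u_j|\le\frac12$ and $|\Psi_j'-s_j|\le s_j/2$ on
$\Omega$, the set $\overline\Omega+k$ lies in the domain of $\psi^\iota$, and
$f^k(z)=\psi^\iota(\phi_f(z)+k)$ for $(z,w)\in K$. From here on, constants may
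depend on $k$.

\begin{lem}\label{lem:solve}
Suppose that $|Z-\phi_f(z)|\le1$ and $2d_j^2\,|y-\Psi_j(Z)|<1$. Then $y=\Psi_j(Y)$
for some $Y$ with $|Y-Z|\le2d_j^2\,|y-\Psi_j(Z)|$.
\end{lem}

\begin{proof}
For $|Y-Z|\le1$ we have $|\Psi_j(Y)-\Psi_j(Z)-s_j(Y-Z)|\le\frac12s_j|Y-Z|$. Since
$|y-\Psi_j(Z)|<s_j/2$, Rouch\'e's theorem on the circle $|Y-Z|=1$ gives a solution
$Y$. The same inequality gives $|y-\Psi_j(Z)|\ge\frac12s_j|Y-Z|$.
\end{proof}

\begin{lem}\label{lem:defect}
The constants $p,q,C$ can be chosen so that
$$
f(\Psi_j)+aw_j=\Psi_{j+1}+O(n^{-2}d_j^{-3})\qquad\text{for }k\le j<N-k .
$$
\end{lem}

\begin{proof}
Write $u=u_j$, $v=u/(1-u)$ and $\omega=w_j$, and let $\equiv$ denote equality up
to $O(n^{-2}d_j^{-3})$. Since $v=O(1/d_j)$ and $d_j\le n$, we have
$\omega v^3\equiv\omega^2v\equiv\omega^3\equiv0$.

From $(\theta_{j+1}-\theta_j)^2=a/(t_j+\frac12+O(n^{-2}))$ and
$\tan^2x=x^2+\frac23x^4+O(x^6)$ we get
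$$
\eps_j^2=a\omega+\gamma\omega^2+O(\omega^3),\qquad\text{where }
\gamma=a\big(C-\tfrac12\big)+\tfrac23a^2 .
$$
As $w_{j+1}=\omega-\omega^2+O(\omega^3)$, it follows that
$\eps_{j+1}/\eps_j=1-\omega/2+O(\omega^2)$. The second factor in
\eqref{eq:mobius} equals $v+\eps_j^2(1+v)$, so
\begin{equation}\label{eq:step}
u_{j+1}\equiv v+\omega\big[a+(a-\tfrac12)v\big]+\omega^2\big[\gamma-\tfrac a2\big].
\end{equation}

We claim that
\begin{equation}\label{eq:transfer}
\sigma_{j+1}(u_{j+1})\equiv f(\sigma_j(u))+(1+3\beta v^2)(u_{j+1}-v).
\end{equation}
If $j<n-k$ or $j\ge n+k$, then $\sigma_{j+1}=\sigma_j$ and
$f(\sigma_j(u))=\sigma_j(v)$. The segment $[v,u_{j+1}]$ lies in the corresponding
sector and has length $O(n^{-2})$, and on it
$\sigma_j'=1+3\beta v^2+O(d_j^{-3})$. This gives \eqref{eq:transfer}. For the other
$j$, the numbers $u$, $v$ and $u_{j+1}$ are $O(n^{-2})$ by \eqref{eq:direction}.
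Since $f(u)=v+O(u^4)$, both sides of \eqref{eq:transfer} are then
$u_{j+1}+O(n^{-6})$.

By \eqref{eq:step} we have
$w_{j+1}(p+qu_{j+1})\equiv\omega(p+qv)+\omega^2(aq-p)$. Adding this to
\eqref{eq:transfer} gives
$$
\Psi_{j+1}\equiv f(\sigma_j(u))
+\omega\big[a+p+(a-\tfrac12+q)v+3a\beta v^2\big]
+\omega^2\big[\gamma-\tfrac a2+aq-p\big].
$$
On the other hand $f'(\sigma_j(u))=1+2u+3u^2+O(u^3)=(1+v)^2+O(v^3)$ and
$f''(\sigma_j(u))=2+O(v)$. As $(1+v)u=v$, Taylor's formula at $\sigma_j(u)$ gives
$$
f(\Psi_j)+a\omega\equiv f(\sigma_j(u))
+\omega\big[a+p+(2p+q)v+(p+q)v^2\big]+\omega^2p^2 .
$$
The two expressions agree if $2p=a-\frac12$, $p+q=3a\beta$ and
$\gamma=p^2+p+\frac a2-aq$. This triangular system has the solution
\begin{equation}\label{eq:pqC}
p=\frac a2-\frac14,\qquad q=3a\beta-p,\qquad
C=1+\frac a{12}-\frac3{16a}-3a\beta ,
\end{equation}
which proves the lemma.
\end{proof}

The next lemma describes the two ends of an approximate orbit. The term of order
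$1/n$ appears here.

\begin{lem}\label{lem:ends}
We have $\Psi_k(Z)=\psi^\iota(Z+k)+O(n^{-2})$ and
$$
\Psi_{N-k}(Z)=\psi^o\Big(Z+\frac{C+Z-\phi_g(w)}n-k\Big)+O(n^{-2}).
$$
\end{lem}

\begin{proof}
The square roots in $\theta_k$ and $\eps_k$ are $n+O(1/n)$. So, up to factors
$1+O(n^{-2})$, we have $\theta_k=\pi(Z+k)/(2n)$ and $\eps_k=\pi/(2n)$. Hence
$-1/u_k=Z+k+O(n^{-2})$, which gives the first formula.

For the second, define $Z^*$ by $\sqrt{t_N-Z^*}=\sqrt{t_0-Z}+1$. Since
$t_N=t_0+2n+1$, this means
$$
Z^*=Z+2n-2\sqrt{t_0-Z}=Z+\frac{C+Z-\phi_g(w)}n+O(n^{-3}).
$$
Then $\theta_{N-k}-\pi=\pi(\sqrt{t_N-k}-\sqrt{t_N-Z^*})$. The square roots here and
in $\eps_{N-k}$ are $n+1+O(1/n)$. As the cotangent has period $\pi$, the same
computation gives $-1/u_{N-k}=Z^*-k+O(n^{-2})$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition A$'$]
Since $k$ is fixed, Lemma \ref{lem:ends} gives
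$$
z_k=f^k(z)+O(n^{-2})=\Psi_k(\phi_f(z))+O(n^{-2}).
$$
By Lemma \ref{lem:solve}, $z_k=\Psi_k(Z_k)$ with $Z_k=\phi_f(z)+O(n^{-2})$.

Suppose that $k\le j<N-k$ and $z_j=\Psi_j(Z_j)$ with $|Z_j-\phi_f(z)|\le1$. By Lemma
\ref{lem:defect}, $z_{j+1}=\Psi_{j+1}(Z_j)+O(n^{-2}d_j^{-3})$. Lemma
\ref{lem:solve} then gives
$$
z_{j+1}=\Psi_{j+1}(Z_{j+1}),\qquad Z_{j+1}-Z_j=O(n^{-2}d_j^{-1}).
$$
Since $\sum_j d_j^{-1}=O(\log n)$, for large $n$ the induction continues up to
$j=N-k$, and $Z_{N-k}=\phi_f(z)+O(n^{-2}\log n)$. Finally
$z_N=f^k(z_{N-k})+O(n^{-2})$, so Lemma \ref{lem:ends} and \eqref{eq:psi} give
$$
z_N=\psi^o\Big(\phi_f(z)+\frac{C+\phi_f(z)-\phi_g(w)}n\Big)
+O\Big(\frac{\log n}{n^2}\Big).
$$
Expanding $\psi^o$ at $\phi_f(z)$ completes the proof.
\end{proof}

\begin{rem}\label{rem:orbit}
The proof describes the whole passage. For $k\le j\le N-k$ we have
$z_j=\Psi_j(Z_j)=O(1/d_j)$. For fixed $i\ge0$, taking $k\ge i$ shows that
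$z_i\to f^i(z)$ and $z_{N-i}\to\psi^o(\phi_f(z)-i)$, uniformly on $K$, as
$n\to\infty$.
\end{rem}

\begin{rem}
The number $p$ is the coefficient $c_2$ of the almost invariant curves of
\cite{ABDPR}. The explicit constants in the arXiv version of \cite{ABP} add up to
our $C-1$. A shift by $1$ amounts to replacing $w$ by $g(w)$, and the value of $C$
plays no role in the Main Theorem.
\end{rem}

\section{A Lavaurs map with a prescribed multiplier}\label{sec:multiplier}

In this section we prove Proposition B$'$. As in the real examples of
\cite{ABDPR,ABP}, we perturb a polynomial that maps a critical point to the
parabolic point. We combine this with pulling back along a repelling cycle, as in
McMullen's proof that the Mandelbrot set is universal \cite{McMullen}. His
argument was adapted to horn maps in \cite{AB25}.

We use the following facts about a polynomial of degree at least $2$
\cite{Milnor}. Its Julia set $J$ is uncountable, completely invariant and contains
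the parabolic points. The repelling periodic points are dense in $J$, and so are
the iterated preimages of any point of $J$. Every parabolic basin contains a
critical point.

\subsection{The family and its inverse branches}
For $\tau=(t,s)\in\C^2$ let
$$
f_\tau(z)=z+z^2+z^3+tz^4+sz^d ,
$$
with Fatou parametrizations $\psi^\iota_\tau$ and $\psi^o_\tau$. Let $c$ be a root
of $c^2+2c+3=0$, and put $t_0=(c+2)/c^3\ne0$, $\tau_0=(t_0,0)$ and
$Q=f_{\tau_0}$. Then
\begin{equation}\label{eq:c}
Q(c)=c(c^2+2c+3)=0,\quad Q'(c)=3(c^2+2c+3)=0,\quad Q''(c)=-2(c+1)\ne0 .
\end{equation}

\begin{lem}\label{lem:branches}
There are a neighborhood $T$ of $\tau_0$, a disk $D$ about $c$ and holomorphic
functions $\chi_n:T\times D\to\C$ such that $\psi^o_\tau(\chi_n(\tau,z))=z$ and
$\re\chi_n\to+\infty$ uniformly.
\end{lem}

\begin{proof}
The point $c$ lies in the Julia set $J$ of $Q$. The critical points of $Q$ are $c$,
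a point of the parabolic basin, and at most one other. The orbits of the first two
miss $Q^{-1}(c)$. The orbit of the third meets $Q^{-1}(c)$ at most once, since it
then continues $c,0,0,\dots$. The set $Q^{-1}(c)$ has at least two points, because
$Q$ has more than one critical point. So some $c_1\in Q^{-1}(c)$ lies on no
critical orbit. Taking iterated preimages of $c_1$, we see that the points $x$ with
\begin{equation}\label{eq:regular}
Q^k(x)=c\quad\text{and}\quad(Q^k)'(x)\ne0\quad\text{for some }k\ge1
\end{equation}
are dense in $J$.

The entire function $\psi^o_{\tau_0}$ omits at most one value and has only
countably many critical values. It therefore has a local inverse near some point
of $J$, and hence near a repelling periodic point $\xi$ of $Q$, say of period
$\ell$. By the implicit function theorem there are a disk $V$ about $\xi$, a
neighborhood $T$ of $\tau_0$, and branches
$$
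A_\tau:V\to\C\ \text{ of }(\psi^o_\tau)^{-1},\qquad
B_\tau:V\to V\ \text{ of }f_\tau^{-\ell},
$$
which are holomorphic and bounded on $T\times V$. Choose $x\in V$ and $k$ as in
\eqref{eq:regular}. After shrinking $T$, we get in the same way a branch
$E_\tau:D\to V$ of $f_\tau^{-k}$ on a disk $D$ about $c$. By the functional
equation of $\psi^o_\tau$, the functions
$$
\chi_n(\tau,z)=A_\tau\circ B_\tau^{\,n}\circ E_\tau(z)+n\ell+k
$$
have the required properties.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Proposition B$'$]
Shrink $T$ so that \eqref{eq:psi} holds uniformly on it. For large $n$ the
functions
$$
\rho_n(\tau,z)=\psi^\iota_\tau\big(\chi_n(\tau,z)+1\big)
$$
are then defined on $T\times D$, and they tend to $0$ uniformly. Both $\chi_n$ and
$\rho_n$ are univalent in $z$. Take $\tau=(t,1/n)$ and consider the system
\begin{equation}\label{eq:system}
f_\tau(z)=\rho_n(\tau,z),\qquad f_\tau'(z)=\lambda\,\partial_z\rho_n(\tau,z)
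\end{equation}
in the unknowns $(t,z)$. As $n\to\infty$ it converges, uniformly near $(t_0,c)$, to
the system $f_{(t,0)}(z)=f_{(t,0)}'(z)=0$. By \eqref{eq:c} the limit system has the
solution $(t_0,c)$, with Jacobian determinant $c^4Q''(c)\ne0$. By the inverse
function theorem such a solution persists. So for large $n$ the system
\eqref{eq:system} has a solution $(t,z_*)$, which tends to $(t_0,c)$ as
$n\to\infty$.

Write $f,\chi,\rho$ for the corresponding functions of $z$, and $\phi=\phi_f$. For
large $n$ the polynomial $f$ has degree $d$. The point $y=f(z_*)=\rho(z_*)$ lies in
$\bcal_f$, and hence so does $z_*$. Near $z_*$ we have
\begin{equation}\label{eq:two}
\phi\circ f=\phi+1,\qquad \phi\circ\rho=\chi+1 .
\end{equation}
Together with \eqref{eq:system}, this gives $\phi(z_*)=\chi(z_*)$ and
$\phi'(z_*)=\lambda\chi'(z_*)\ne0$. Since $\chi$ is an inverse branch of $\psi^o$,
we have $\lcal_f=\chi^{-1}\circ\phi$ near $z_*$. So $z_*$ is a fixed point of
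$\lcal_f$ with multiplier $\lambda$.

It remains to check that $\Delta\ne0$. Write $\ncal u=u''/u'$. Differentiating
$\chi\circ\lcal_f=\phi$ twice gives $\lambda^2\chi''+\chi'\lcal_f''=\phi''$ at
$z_*$, and therefore
$$
\Delta=\frac{\lambda}{1-\lambda}\big(\phi''(z_*)-\lambda\chi''(z_*)\big)
=\frac{\lambda\,\phi'(z_*)}{1-\lambda}\big(\ncal\phi(z_*)-\ncal\chi(z_*)\big).
$$
Apply the chain rule $\ncal(u\circ v)=(\ncal u\circ v)\,v'+\ncal v$ to both
identities in \eqref{eq:two}, and eliminate $\ncal\phi(y)$ using
$f'(z_*)=\lambda\rho'(z_*)$. The result is
$$
\ncal\phi(z_*)=\ncal f(z_*)+\lambda\big(\ncal\chi(z_*)-\ncal\rho(z_*)\big).
$$
By Bieberbach's inequality, a function $u$ univalent on a disk of radius $r$ about
$z_*$ satisfies $|\ncal u(z_*)|\le4/r$. So $\ncal\chi(z_*)$ and $\ncal\rho(z_*)$ stay
bounded as $n\to\infty$. But $\ncal f(z_*)\to\infty$, because $f'(z_*)\to0$ and
$f''(z_*)\to Q''(c)\ne0$. Hence $\ncal\phi(z_*)\ne\ncal\chi(z_*)$ for large $n$, and
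$\Delta\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB25} M. Astorg and F. Bianchi,
\emph{Horn maps of semi-parabolic H\'enon maps},
Math. Ann. \textbf{392} (2025), 837--860.

\bibitem{AB26} M. Astorg and F. Bianchi,
\emph{Non-autonomous parabolic implosion}, arXiv:2603.27686.

\bibitem{ABT} M. Astorg and L. Boc Thaler,
\emph{Dynamics of skew-products tangent to the identity},
J. Eur. Math. Soc. \textbf{28}, 559--618; arXiv:2204.02644.

\bibitem{ABP} M. Astorg, L. Boc Thaler and H. Peters,
\emph{Wandering domains arising from Lavaurs maps with Siegel disks},
Anal. PDE \textbf{16} (2023), 35--88; arXiv:1907.04140.

\bibitem{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters and J. Raissy,
\emph{A two-dimensional polynomial mapping with a wandering Fatou component},
Ann. of Math. (2) \textbf{184} (2016), 263--313.

\bibitem{BSU} E. Bedford, J. Smillie and T. Ueda,
\emph{Semi-parabolic bifurcations in complex dimension two},
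Comm. Math. Phys. \textbf{350} (2017), 1--29.

\bibitem{BT} L. Boc Thaler,
\emph{Spiral domains and Lavaurs-type renormalization for parabolic germs of
$\C^2$}, arXiv:2606.23247.

\bibitem{BZ} F. Bracci and D. Zaitsev,
\emph{Dynamics of one-resonant biholomorphisms},
J. Eur. Math. Soc. \textbf{15} (2013), 179--200.

\bibitem{HSV} K. Huneycutt, S. Sandberg-Clark and L. Vivas,
\emph{A non-autonomous model for parabolic implosion}, arXiv:2601.16311.

\bibitem{Lavaurs} P. Lavaurs,
\emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques
paraboliques}, thesis, Universit\'e Paris-Sud, 1989.

\bibitem{McMullen} C. T. McMullen,
\emph{The Mandelbrot set is universal}, in: The Mandelbrot set, theme and
variations, London Math. Soc. Lecture Note Ser. \textbf{274}, Cambridge Univ.
Press, 2000, 1--17.

\bibitem{Milnor} J. Milnor,
\emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Stud.
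\textbf{160}, Princeton Univ. Press, 2006.

\bibitem{Shishikura} M. Shishikura,
\emph{Bifurcation of parabolic fixed points}, in: The Mandelbrot set, theme and
variations, London Math. Soc. Lecture Note Ser. \textbf{274}, Cambridge Univ.
Press, 2000, 325--363.

\bibitem{Siegel} C. L. Siegel,
\emph{Iteration of analytic functions},
Ann. of Math. (2) \textbf{43} (1942), 607--612.

\bibitem{Sullivan} D. Sullivan,
\emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia
problem on wandering domains}, Ann. of Math. (2) \textbf{122} (1985), 401--418.

\bibitem{Vivas} L. Vivas,
\emph{Non-autonomous parabolic bifurcation},
Proc. Amer. Math. Soc. \textbf{148} (2020), 2525--2537.

\end{thebibliography}

\end{document}
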